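\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate]{label=(\roman*),topsep=1pt,itemsep=0.2ex,leftmargin=*}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PIC}{\mathrm{PIC}}
\newcommand{\PICo}{\mathrm{PIC1}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\e}{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{The converse of the Micallef--Moore index theorem}
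\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the least Morse index of a minimal two-sphere in an
$n$-manifold, $n\geq4$, under every open convex scale-invariant
curvature condition that is implied by positivity of the curvature
operator. Only three values occur. The least index is $n-2$ if the
condition implies PIC1, it is $n-3$ if the condition implies positive
isotropic curvature but not PIC1, and it is zero in all other cases.
In particular, among these conditions, positive isotropic curvature is
necessary as well as sufficient for the instability of minimal
two-spheres. The extremal examples are totally geodesic spheres for
metrics on $\Sf^n$ that are uniformly close to the round one. As an
application, for every $k>2$ we obtain positively curved metrics on
$\Sf^n$ with $k$-positive curvature operator that contain a strictly
stable minimal two-sphere.
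\end{abstract}

\tableofcontents

\section{Introduction}

Positive curvature tends to make minimal submanifolds unstable, and
lower bounds for their Morse index translate into restrictions on the
topology of the ambient manifold. For two-spheres this principle is
especially effective, because the second variation can be tested on
holomorphic sections of the normal bundle. It is then natural to ask
exactly how much curvature is needed.

Lawson and Simons \cite{LS} showed that round spheres have no stable
minimal submanifolds, and Aminov \cite{Am} excluded stable minimal
two-spheres under strict quarter-pinching. Following the work of Siu
and Yau \cite{SY} on K\"ahler manifolds, Micallef and Moore \cite{MM}
introduced positive isotropic curvature (PIC). They proved that under
this condition every nonconstant harmonic two-sphere has index at least
$(n-3)/2$, and deduced that a compact simply connected PIC manifold is a
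homotopy sphere. Chow and Wang \cite{CW} recently improved the bound to
the sharp value $n-3$. In the other direction, stable minimal
submanifolds are known to occur in certain Berger spheres \cite{TU},
and stable closed geodesics in certain convex hypersurfaces \cite{Ch}.

The purpose of this paper is to decide whether the instability theorem
of Micallef and Moore holds under any weaker condition. A set $\cC$ of
algebraic curvature operators on $\R^n$, $n\geq4$, will be called
\emph{admissible} if it is an open, convex, $O(n)$-invariant cone and
\begin{equation}\label{adm}
\cR>0\quad\Longrightarrow\quad\cR\in\cC. \tag{$*$}
\end{equation}
Examples are positive sectional, intermediate Ricci or scalar
curvature, and $k$-positivity of the curvature operator. So are the
cones $\PIC$ and $\PICo\subset\PIC$, which are central to the theory
of the Ricci flow \cite{BS,Br} and are recalled in Section~2. We write
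$\ind(\cC)$ for the least Morse index of a minimal immersion
$\Sf^2\to M^n$, where $M^n$ ranges over all Riemannian manifolds,
complete or not, with curvature operator in $\cC$ at every point.

We do not know of an earlier statement of the problem in this
generality, but one case of it arises directly from a question of
Petersen and Wink. Recall that a curvature operator with eigenvalues
$\kappa_1\leq\kappa_2\leq\cdots$ is \emph{$k$-positive} if
\[
\kappa_1+\dots+\kappa_{\lfloor k\rfloor}
+(k-\lfloor k\rfloor)\kappa_{\lfloor k\rfloor+1}>0 .
\]
B\"ohm and Wilking \cite{BW} proved that compact manifolds with
$2$-positive curvature operator are diffeomorphic to space forms.
Petersen and Wink \cite{PW} proved that $(n-p)$-positivity, with
$p\leq n/2$, forces $b_1=\dots=b_p=0$; see also \cite{Wi}. They asked
whether a compact simply connected manifold with
$\lceil n/2\rceil$-positive curvature operator can have torsion in its
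homology. The Ricci flow does not preserve $3$-positivity for $n\geq5$
\cite{BW}, so minimal spheres are the obvious remaining tool. Indeed,
an index bound $n-k-1$ for harmonic two-spheres under $k$-positivity
would turn their vanishing theorem into one for homotopy groups.

Our first theorem computes $\ind(\cC)$ for every admissible cone.

\begin{theorem}\label{main}
Let $\cC$ be an admissible cone in dimension $n\geq4$. Then exactly one
of the following alternatives holds:
\begin{enumerate}
\item $\cC\subset\PICo$, and $\ind(\cC)=n-2$.
\item $\cC\subset\PIC$, $\cC\not\subset\PICo$, and $\ind(\cC)=n-3$.
\item $\cC\not\subset\PIC$, and $\ind(\cC)=0$.
\end{enumerate}
\end{theorem}

Thus PIC and PIC1 are both characterized by the index of minimal
two-spheres. Moreover, no admissible condition gives an intermediate
bound: as soon as a single operator outside $\PIC$ is allowed, the
least index drops to zero.

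The lower bounds in Theorem~\ref{main} come from the arguments of
\cite{MM,CW}. What is new is that they are attained for every cone.
This is the content of our second theorem, in which $g_0$ denotes the
round metric of $\Sf^n\subset\R^3\times\R^{n-2}$ and
$\Sigma=\Sf^2\times\{0\}$.

\begin{theorem}\label{real}
Let $\cC\not\subset\PICo$ be an admissible cone in dimension $n\geq4$,
and let $\eta>0$. Then there is a smooth metric $g$ on $\Sf^n$ with the
following properties:
\begin{enumerate}
\item The curvature operator of $g$ lies in $\cC$ at every point, and
it is positive outside at most $n-1$ balls of $g_0$-radius $\eta$.
\item $|g-g_0|_{g_0}<\eta$ everywhere.
\item The sphere $\Sigma$ is totally geodesic and has no nonzero normal
Jacobi fields. It is strictly stable if $\cC\not\subset\PIC$, and it
has index $n-3$ if $\cC\subset\PIC$.
\end{enumerate}
\end{theorem}

For $k$-positive curvature operators we obtain a sharp threshold, which
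coincides with the range of the theorem of B\"ohm and Wilking.

\begin{corollary}\label{kpos}
Let $n\geq4$ and $1\leq k\leq n(n-1)/2$. If $k\leq2$, then every
minimal two-sphere in an $n$-manifold with $k$-positive curvature
operator has index at least $n-2$. If $k>2$, then $\Sf^n$ admits a
metric with $k$-positive curvature operator and positive sectional
curvature that contains a strictly stable totally geodesic two-sphere.
\end{corollary}

Consequently, the question of Petersen and Wink cannot be answered by
an index estimate valid for all minimal two-spheres, not even for
$3$-positive curvature operators in large dimensions. That question
itself is not decided here, since our stable spheres are
null-homotopic. Likewise, \eqref{adm} excludes pinching conditions, so
our results do not bear on the conjecture of Lawson and Simons for
quarter-pinched manifolds.

The bound of Chow and Wang is attained in the cylinder
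$\Sf^{n-1}\times\R$. Theorem~\ref{real} shows that positive sectional
curvature does not improve it.

\begin{corollary}\label{secpic}
For every $n\geq4$, the sphere $\Sf^n$ admits a metric of positive
sectional curvature and positive isotropic curvature that contains a
totally geodesic two-sphere of index $n-3$.
\end{corollary}

The proof treats the normal curvature of $\Sigma$ as a magnetic field
and concentrates it near finitely many points. Near each of them, a
curvature operator with vanishing isotropic curvature makes the Jacobi
operator a two-dimensional Pauli operator, whose zero mode \cite{AC} is
the holomorphic variation used by Micallef and Moore. This mode is
concentrated where the field is. An arbitrarily small amount of
negative isotropic curvature at that place therefore removes it, while
hardly affecting the other normal directions. The underlying spectral
mechanism is the magnetic Hardy inequality of Laptev and Weidl
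\cite{LW}; see also \cite{We}. We also use the local flexibility
principle of Gromov \cite{Gr} and B\"ar and Hanke \cite{BH}. The
versions of both that we need are proved below.

The material is arranged as follows. Section~2 contains the lower
bounds for the index and four auxiliary lemmas. In Section~3 we
construct metrics with positive curvature operator on $\Sf^n$ for which
the normal curvature of $\Sigma$ is concentrated on small annuli.
Section~4 modifies these metrics along $\Sigma$ and proves
Theorems~\ref{main} and~\ref{real}. Section~5 discusses examples and
derives the corollaries.

\section{Preliminaries and auxiliary results}

\subsection{Isotropic curvature and the index}

For an algebraic curvature operator $\cR$ and an orthonormal basis
$\{e_i\}$, we put $e_{ij}=e_i\wedge e_j$ and
$R_{ijkl}=\<\cR e_{ij},e_{kl}\>$, so that $R_{ijij}$ is a sectional
curvature. The identity operator is denoted by $\cI$. Inner products
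are extended to complex vectors bilinearly.

Given an orthonormal four-frame and $\mu\in[0,1]$, let
\[
Z_\mu=(e_1+\mathsf ie_2)\wedge(e_3+\mathsf i\mu e_4)
=(e_{13}-\mu e_{24})+\mathsf i(\mu e_{14}+e_{23}).
\]
By the first Bianchi identity,
\begin{equation}\label{Kmu}
K_\mu:=\<\cR Z_\mu,\overline{Z_\mu}\>
=R_{1313}+R_{2323}+\mu^2(R_{1414}+R_{2424})-2\mu R_{1234}.
\end{equation}
The cone $\PIC$ consists of the operators with $K_1>0$ for all
orthonormal four-frames. The cone $\PICo$ consists of those with
$K_\mu>0$ for all such frames and all $\mu\in[0,1]$.

Let $F\colon\Sf^2\to M^n$ be a conformal minimal immersion, and let $Q$
be the second variation of area on its normal bundle $N$. If $F$ is
totally geodesic, then
\begin{equation}\label{Q}
Q(W,W)=\int\big(|\nabla^\perp W|^2-V(W,W)\big)\,dA,\qquad
V_{ab}=R_{1a1b}+R_{2a2b},
\end{equation}
where $e_1,e_2$ are tangent and $e_a,e_b$ are normal. For any $F$ and
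any section $W$ of $N\otimes\C$, we have (see \cite{Mi,Fr})
\begin{equation}\label{QC}
Q(W,\overline W)=4\int\Big(|\nabla^\perp_{\bar z}W|^2
-|(\nabla_zW)^\top|^2
-\<\cR(F_z\wedge W),\overline{F_z\wedge W}\>\Big)\,dx\,dy,
\end{equation}
where $z=x+\mathsf iy$ is a local conformal coordinate. The Morse index
of $F$ equals the index of this Hermitian form.

The following bounds belong to \cite{MM,CW}. We include the short
proof for immersions.

\begin{proposition}\label{lower}
The index of a minimal immersion $F\colon\Sf^2\to M^n$, $n\geq4$, is at
least $n-3$ if $M^n$ is PIC, and at least $n-2$ if $M^n$ is PIC1.
\end{proposition}

\begin{proof}
The operator $\nabla^\perp_{\bar z}$ makes $N\otimes\C$ a holomorphic
bundle of rank $n-2$ and degree zero. By the Riemann--Roch theorem, its
space $H$ of holomorphic sections has dimension at least $n-2$. A
nonzero vector $W\in N\otimes\C$ is a complex multiple of
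$e_3+\mathsf i\mu e_4$, with $e_3,e_4$ orthonormal and $\mu\in[0,1]$,
and $\mu=1$ precisely when $\<W,W\>=0$. Hence the curvature term in
\eqref{QC} is a positive multiple of $K_\mu$ for a suitable frame.

If $M^n$ is PIC1, it follows that $Q$ is negative definite on $H$.
If $M^n$ is PIC, then $Q(W,\overline W)<0$ for every nonzero $W\in H$
with $\<W,W\>=0$. The function $\<W,W\>$ is holomorphic, hence
constant, so it defines a complex quadratic form on $H$. This form has
a nonzero null vector in every two-dimensional subspace. Thus $Q$ is
not nonnegative on any such subspace, and its index on $H$ is at least
$\dim H-1$.
\end{proof}

\subsection{Two algebraic lemmas}

We shall use that $\cC+\overline{\cC}\subset\cC$ for an open convex
cone, and that, by \eqref{adm}, the closure of an admissible cone
contains all nonnegative curvature operators. From now on, the indices
$i,j$ of tensor components range over $\{1,2\}$, and $a,b,c,d$ over
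$\{3,\dots,n\}$. A curvature operator is called \emph{even} if it is
invariant under $\diag(1,1,-1,\dots,-1)$.

\begin{lemma}\label{normal}
Let $\cC\not\subset\PICo$ be an admissible cone. Then there exist
$\mu\in(0,1)$ and an even operator $\cR^0\in\cC$ such that:
\begin{enumerate}
\item $R^0_{12ab}=0$ unless $\{a,b\}=\{3,4\}$.
\item $(R^0_{1a1b}+R^0_{2a2b})_{a,b}=\diag(v_3,v_4,v_0,\dots,v_0)$ for
some real numbers $v_3,v_4,v_0$.
\item $v_3+\mu^2v_4-2\mu R^0_{1234}=-1$.
\end{enumerate}
If $\cC\not\subset\PIC$, the same conclusion also holds with $\mu=1$
and $v_3=v_4$.
\end{lemma}

\begin{proof}
Some $\cR\in\cC$ has $K_\mu\leq0$ on the standard frame for some
$\mu\in[0,1]$. Since $\cC$ is open, we may subtract a small multiple of
$\cI$ and assume that $K_\mu<0$. By continuity we may then take
$\mu\in(0,1)$. If $\cC\not\subset\PIC$, we may instead take $\mu=1$.

Let $G\subset O(4)\times O(n-4)$ be the compact group generated by
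\[
\diag(1,1,-1,-1),\qquad\diag(1,-1,1,-1),\qquad O(n-4),
\]
and, when $\mu=1$, by the rotations of the plane spanned by $e_3,e_4$.
Each generator sends $Z_\mu$ to a unit complex multiple of $Z_\mu$ or
of $\overline{Z_\mu}$. Therefore the average of $\cR$ over $G$ has the
same value of $K_\mu$. It lies in $\cC$ by convexity. Invariance under
$G$ gives evenness, (i) and (ii), and also $v_3=v_4$ when $\mu=1$.
After rescaling we obtain (iii). For $n=4$ we set $v_0=0$.
\end{proof}

For a bivector $\omega$, let $[\omega]$ denote the operator
$\<\,\cdot\,,\omega\>\omega$.

\begin{lemma}\label{model}
For $\kappa>0$, $f\geq0$ and $\mu\in(0,1]$, the operator
\[
\cP_\mu(\kappa,f)=\frac1\kappa[\kappa e_{12}+fe_{34}]
+\frac f{2\mu}[\mu e_{13}+e_{24}]+\frac f{2\mu}[e_{14}-\mu e_{23}]
\]
is an even, nonnegative algebraic curvature operator. It satisfies
\[
\cP_\mu(\kappa,f)e_{12}=\kappa e_{12}+fe_{34},\qquad
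(P_{1a1b}+P_{2a2b})_{a,b}=\diag(\mu f,f/\mu,0,\dots,0).
\]
\end{lemma}

\begin{proof}
The Bianchi identity reduces to
$P_{1234}-P_{1324}+P_{1423}=f-f/2-f/2=0$. The remaining assertions are
read off from the definition.
\end{proof}

\subsection{Prescribing the curvature along a totally geodesic sphere}

Let $\iota$ be the involution $(x,y)\mapsto(x,-y)$ of
$\Sf^n\subset\R^3\times\R^{n-2}$. Its fixed point set $\Sigma$ is
totally geodesic for every $\iota$-invariant metric. The curvature
operator of such a metric is even along $\Sigma$, with respect to
frames in which $e_1,e_2$ are tangent to $\Sigma$.

We fix once and for all a smooth nondecreasing function $\chi$ with
$\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. The next lemma
is an instance of local flexibility \cite{Gr,BH}.

\begin{lemma}\label{flex}
Let $\cC$ be admissible, and let $g$ be an $\iota$-invariant metric on
$\Sf^n$ with positive curvature operator $\cR$. Let $\tilde\cR$ be a
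smooth field of even operators in $\cC$ along $\Sigma$ with
$\tilde\cR e_{12}=\cR e_{12}$. Let $K\subset\Sf^n$ be a closed set such
that $\tilde\cR>0$ on $K\cap\Sigma$. Then there are metrics $\tilde g$,
arbitrarily $C^1$-close to $g$, such that:
\begin{enumerate}
\item $\tilde g$ and $g$ have the same first jet along $\Sigma$.
\item The curvature operator of $\tilde g$ equals $\tilde\cR$ along
$\Sigma$, lies in $\cC$ everywhere, and is positive on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use an orthonormal frame of the trivial normal bundle to introduce
Fermi coordinates $(x,y)\in\Sigma\times\R^{n-2}$. The tensor
$T=\tilde R-R$ is even and satisfies $T_{ijij}=T_{ijab}=0$. By the
Bianchi identity, $T_{iajb}=T_{ibja}$. Define
\[
h=-\sum T_{iajb}\,y^ay^b\,dx^idx^j
-\frac13\sum T_{acbd}\,y^cy^d\,dy^ady^b .
\]
Since $h=O(|y|^2)$, adding $h$ to $g$ changes the curvature tensor
along $\Sigma$ by
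\[
\tfrac12\big(\partial_B\partial_Ch_{AD}+\partial_A\partial_Dh_{BC}
-\partial_A\partial_Ch_{BD}-\partial_B\partial_Dh_{AC}\big)=T_{ABCD},
\]
where capital indices range from $1$ to $n$. Indeed, only derivatives
in two normal directions survive on $\Sigma$. The first sum in $h$ then
gives the components $T_{iajb}$, and the second gives $T_{abcd}$, as in
the expansion of a metric in normal coordinates.

For small $\tau>0$, put $\chi_\tau=\chi(\log|y|/\log\tau)$ and
$\tilde g=g+\chi_\tau h$. The function $\chi_\tau$ equals $1$ for
$|y|\leq\tau^2$ and vanishes for $|y|\geq\tau$. Moreover,
\[
|y|\,|\partial\chi_\tau|+|y|^2|\partial^2\chi_\tau|=O(1/|\log\tau|).
\]
Hence $\tilde g\to g$ in $C^1$ as $\tau\to0$, and at a point $(x,y)$
with $|y|\leq\tau$ the curvature operator of $\tilde g$ is
\[
(1-\chi_\tau)\cR(x)+\chi_\tau\tilde\cR(x)+o(1),
\]
uniformly in $(x,y)$. The convex combinations of $\cR(x)$ and
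$\tilde\cR(x)$, $x\in\Sigma$, form a compact subset of $\cC$. Those
with $x\in K\cap\Sigma$ form a compact set of positive operators. The
lemma follows by taking $\tau$ small.
\end{proof}

\subsection{A one-dimensional inequality}

Let $0<D<L\leq D+2$ and $\Phi>0$, and put $\sigma=\Phi D$. Let $\phi$
be a smooth nondecreasing function on $(-\infty,0]$ with
\begin{equation}\label{phi}
\phi=0\ \text{ on }(-\infty,-L],\qquad\phi=\Phi\ \text{ on }[-D,0].
\end{equation}

\begin{lemma}\label{ode}
Let $\lambda<\hat\lambda$ be real numbers with $\hat\lambda>0$. If
$\Phi$ is smaller than a constant depending only on $\lambda$ and
$\hat\lambda$, then in each of the following cases there is a
continuous function $q$ such that the stated inequality holds for all
smooth $w$ with $w'\in L^2(-\infty,0)$.
\begin{enumerate}
\item If $\hat\lambda\tanh\sigma<1$, then
\[
\int_{-\infty}^0\big(w'^2+\phi^2w^2-\lambda\phi'w^2\big)
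\geq\Phi\,\frac{\tanh\sigma-\hat\lambda}{1-\hat\lambda\tanh\sigma}\,w(0)^2
+\int_{-\infty}^0(w'-qw)^2 .
\]
\item If $\hat\lambda\sigma<1$, then
\[
\int_{-\infty}^0\big(w'^2-\lambda\phi'w^2\big)
\geq-\Phi\,\frac{\hat\lambda}{1-\hat\lambda\sigma}\,w(0)^2
+\int_{-\infty}^0(w'-qw)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=0$ on $(-\infty,-L]$, and
\[
q(s)=-\lambda\phi(s)-(\hat\lambda-\lambda)\,\Phi\,\frac{s+L}{L-D}
\qquad\text{on }[-L,-D].
\]
Then $q(-D)=-\hat\lambda\Phi$. On $[-L,-D]$ we have $|q|\leq C\Phi$,
with $C$ depending only on $\lambda$ and $\hat\lambda$, and so
\[
q'+q^2\leq-\lambda\phi'-\tfrac12(\hat\lambda-\lambda)\Phi+C^2\Phi^2
\leq-\lambda\phi'
\]
for small $\Phi$. On $[-D,0]$, put $q=u'/u$, where
\[
u=\cosh\Phi(s+D)-\hat\lambda\sinh\Phi(s+D)
\qquad\text{or}\qquad u=1-\hat\lambda\Phi(s+D)
\]
in cases (i) and (ii), respectively. The hypotheses ensure that $u>0$,
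and $q$ is continuous at $-D$. On this interval $q'+q^2$ equals
$\Phi^2$ in case (i) and $0$ in case (ii). In both cases, $q(0)$ is the
asserted coefficient of $w(0)^2$. It remains to use the identity
\[
\int_{-\infty}^0\big(w'^2+(q'+q^2)w^2\big)
=q(0)w(0)^2+\int_{-\infty}^0(w'-qw)^2 .\qedhere
\]
\end{proof}

\section{Metrics with concentrated normal curvature}

Let $P_1,\dots,P_m\subset\R^{n-2}$ be two-planes, each with a fixed
orthonormal basis. Let $J_l$ be the skew-symmetric endomorphism that
rotates $P_l$ by a right angle and vanishes on $P_l^\perp$. In this
section we deform the round metric so that the normal curvature of
$\Sigma$ is supported on $2m$ small annuli, where it is a multiple of
one of the $J_l$.

Choose pairwise disjoint closed discs
$\Delta_1,\dots,\Delta_m\subset\Sigma$ and two points in the interior
of each. Let $Z$ be the set of these $2m$ points, and write $l(p)=l$
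for $p\in Z\cap\Delta_l$. Fix $r\in(0,1/4)$ so small that the closed
round balls $B_p(2r)$, $p\in Z$, are disjoint and meet $\Sigma$ in the
interior of $\Delta_{l(p)}$. The points of $B_p(2r)$ can be written as
\[
\cos t\;p+\sin t\;(\xi,\hat y),\qquad
(\xi,\hat y)\in\Sf^{n-1}\subset\R^2\times\R^{n-2},
\]
where $\R^2$ is identified isometrically with $T_p\Sigma$. We choose
these identifications so that they induce opposite orientations of
$\Sigma$ at the two points of each disc. On $\Sigma$ we write
$\xi=(\cos\vartheta,\sin\vartheta)$.

For each $l$ there is a closed one-form $a_l$ on $\Sigma\setminus Z$
that vanishes outside $\Delta_l$ and equals $d\vartheta$ on the two
punctured discs $B_p(2r)\cap\Sigma$ with $l(p)=l$. To obtain it, start
from $\pm\,d\arg\big((z-p)/(z-p')\big)$ in a complex coordinate, where
$p,p'$ are the two points, and subtract differentials of cut-off local
primitives. By a partition of unity and averaging, extend $a_l$ to an
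$\iota$-invariant one-form $\alpha_l$ on $\Sf^n\setminus Z$ such that,
on each punctured ball $B_p(r)$,
\[
\alpha_l=\xi_1\,d\xi_2-\xi_2\,d\xi_1\quad\text{if }l=l(p),\qquad
\alpha_l=0\quad\text{otherwise}.
\]

Fix smooth functions $\zeta$ and $\chi_1$ with values in $[0,1]$ as
follows. The function $\zeta$ equals $1$ on $[0,r]$ and vanishes on
$[3r/2,\infty)$. The function $\chi_1$ is nondecreasing, vanishes on
$[0,1/2]$, equals $1$ on $[3,\infty)$, and has positive derivative on
$[1,2]$. For parameters $\theta,\Phi\in[0,1/2]$ and
$\delta\in(0,r/3)$, put
\[
\psi(t)=1-\theta\,\zeta(t)\,\chi_1(t/\delta).
\]
On each ball $B_p(2r)$ define
\begin{equation}\label{g}
g=g_0+(\psi^{-2}-1)\,dt^2
+2\Phi\,\chi(t/\delta)\sum_{l=1}^m\alpha_l\,\<J_ly,dy\>,
\end{equation}
where the product of one-forms is the symmetric one. Outside these
balls, use the same formula with $\psi$ and $\chi(t/\delta)$ replaced
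by $1$. This defines a smooth $\iota$-invariant tensor on $\Sf^n$,
equal to $g_0$ near $Z$ and independent of $\delta$ outside the balls
$B_p(r)$. Finally, let
\[
\Sigma_0=\Sigma\setminus\bigcup_{p\in Z}\operatorname{int}B_p(r),\qquad
A_p=\Sigma\cap B_p(r)\cap\{\delta\leq t\leq2\delta\}.
\]

\begin{proposition}\label{metric}
Given $\eta>0$, there are $\theta,\Phi_0,\delta_0,c>0$ such that, for
$0<\Phi\leq\Phi_0$ and $0<\delta\leq\delta_0$, the tensor $g$ is a
Riemannian metric with the following properties:
\begin{enumerate}
\item $|g-g_0|_{g_0}<\eta$, and the curvature operator of $g$ is
positive.
\item The Gaussian curvature of $\Sigma$ is at least $c\delta^{-2}$ on
each annulus $A_p$.
\item The induced metric is independent of $\Phi$ and $\delta$ on
$\Sigma_0$, and equals $\psi^{-2}dt^2+\sin^2t\,d\vartheta^2$ on
$\Sigma\cap B_p(r)$.
\item The fields $\partial/\partial y^a$ form an orthonormal normal
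frame of $\Sigma$. In this frame the normal connection is
\[
d+\Phi\sum_la_lJ_l\ \text{ on }\Sigma_0,\qquad
d+\Phi\chi(t/\delta)\,d\vartheta\,J_{l(p)}\ \text{ on }\Sigma\cap B_p(r).
\]
It is flat outside the annuli $A_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
On $B_p(r)$ we have $y=\sin t\,\hat y$, and $J_l$ is skew-symmetric.
Hence
\begin{equation}\label{warp}
g=\psi^{-2}dt^2+\sin^2t\,\big(\gamma_0+\Phi\chi(t/\delta)\beta\big),
\end{equation}
where $\gamma_0$ is the round metric of $\Sf^{n-1}$ and
$\beta=2(\xi_1d\xi_2-\xi_2d\xi_1)\<J_{l(p)}\hat y,d\hat y\>$ is a fixed
smooth tensor on $\Sf^{n-1}$. It follows that
$|g-g_0|_{g_0}\leq C(\theta+\Phi)$ on $\Sf^n$, uniformly in $\delta$.
Outside the balls $B_p(r)$, the tensor $g$ tends smoothly to $g_0$ as
$(\theta,\Phi)\to0$. We fix $\theta>0$ so small that, for all small
$\Phi$, the tensor $g$ is a metric, satisfies $|g-g_0|_{g_0}<\eta$, and
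has positive curvature operator outside these balls.

For a metric $\psi^{-2}dt^2+\sin^2t\,\gamma$, with $\gamma$ independent
of $t$, the curvature operator preserves the splitting of $\Lambda^2$
into radial and tangential bivectors. It is given on the two summands
by
\begin{equation}\label{blocks}
\psi^2-\psi\psi'\cot t\qquad\text{and}\qquad
\frac{\cR_\gamma-\psi^2\cos^2t}{\sin^2t}.
\end{equation}
The first expression is positive on $(0,r]$, since $\psi'\leq0$ there.
We distinguish three regions.

For $t\leq\delta$ we have $\gamma=\gamma_0$ and $\psi\leq1$, so the
second expression is positive as well.

For $2\delta\leq t\leq r$ we have $\gamma=\gamma_0+\Phi\beta$ and
$\psi\leq1-\theta\chi_1(2)<1$. The second expression is therefore
positive for small $\Phi$, independently of $\delta$.

For $\delta\leq t\leq2\delta$, substitute $t=\delta\rho$ and put
$\psi_1=1-\theta\chi_1(\rho)$. As $(\Phi,\delta)\to0$, the metric
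$\delta^{-2}g$ converges smoothly on $[1,2]\times\Sf^{n-1}$ to
$\psi_1^{-2}d\rho^2+\rho^2\gamma_0$. The curvature operator of the
limit has eigenvalues $-\psi_1\psi_1'/\rho>0$ and
$(1-\psi_1^2)/\rho^2>0$. Hence the curvature operator of $g$ is at
least $c\delta^{-2}$ in this region, for some $c>0$ and all small
$\Phi$ and $\delta$.

This proves (i). Since $\Sigma$ is totally geodesic, it also proves
(ii). The last term in \eqref{g} vanishes at the points of $\Sigma$,
and $dt$ vanishes on normal vectors. This gives (iii) and the
orthonormality in (iv).

For $\Phi=0$ the metric is $O(n-2)$-invariant. The connection matrix of
the frame $\partial/\partial y^a$ then commutes with $O(n-2)$ and is
skew-symmetric, so it vanishes. The last term $h$ in \eqref{g} changes
$\<\nabla_i\partial_b,\partial_a\>$ along $\Sigma$ by
\[
\tfrac12(\partial_bh_{ia}-\partial_ah_{ib})
=\Phi\chi(t/\delta)\sum_la_l(\partial_i)(J_l)_{ab}.
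\]
This is the formula in (iv). The connection is flat outside the annuli
because the forms $a_l$ are closed and have disjoint supports.
\end{proof}

\section{Proof of the main results}

\subsection{The index estimate}

Let $\cC$ be admissible, and let $\mu$, $\cR^0$, $v_3,v_4,v_0$ be given
by Lemma~\ref{normal}. For $\e>0$ with $\e R^0_{1234}<1$, define
\[
\lambda_3=\mu(1-\e R^0_{1234})+\e v_3,\qquad
\lambda_4=\mu^{-1}(1-\e R^0_{1234})+\e v_4,\qquad
\lambda_0=\e v_0 .
\]
By part (iii) of that lemma,
\begin{equation}\label{key}
\lambda_3+\mu^2\lambda_4=2\mu-\e .
\end{equation}
Suppose that $\sigma>0$ and positive numbers $\hat\lambda_\nu>\lambda_\nu$,
$\nu\in\{0,3,4\}$, satisfy
\begin{equation}\label{cond}
\hat\lambda_3\tanh\sigma<1,\qquad\hat\lambda_4\tanh\sigma<1,\qquad
\hat\lambda_0\sigma<1,
\end{equation}
and put
\[
c_\nu=\frac{\tanh\sigma-\hat\lambda_\nu}{1-\hat\lambda_\nu\tanh\sigma}
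\quad(\nu=3,4),\qquad
c_0=-\frac{\hat\lambda_0}{1-\hat\lambda_0\sigma}.
\]
Given planes $P_1,\dots,P_m$ as in Section~3, let $S_l$ be the
symmetric endomorphism of $\R^{n-2}$ that has eigenvalues $c_3,c_4$ on
the two basis vectors of $P_l$ and equals $c_0$ on $P_l^\perp$.

\begin{proposition}\label{index}
Let $d$ be the number of nonpositive eigenvalues of
$S=S_1+\dots+S_m$, and let $\eta>0$. Then there is a metric $\tilde g$
on $\Sf^n$ with $|\tilde g-g_0|_{g_0}<\eta$ whose curvature operator
lies in $\cC$ and is positive outside $2m$ balls of $g_0$-radius
$\eta$, such that $\Sigma$ is totally geodesic and its Jacobi operator
has at most $d$ nonpositive eigenvalues.
\end{proposition}

\begin{proof}
Let $g$ be the metric of Proposition~\ref{metric}. We shall take $\Phi$
small, with all the data above fixed. Constants denoted by $C$ are
independent of $\Phi$ and $\delta$.

\medskip
\noindent\emph{Step 1: The choice of $\delta$.}
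On the punctured disc $\Sigma\cap B_p(r)$, use the conformal
coordinates $(s,\vartheta)\in(-\infty,0]\times\Sf^1$, where
\[
s(t)=-\int_t^r\frac{dt'}{\psi(t')\sin t'} .
\]
Put $D=-s(2\delta)$ and $L=-s(\delta)$. Since $\psi\geq1/2$ and
$t<1/4$, we have $L-D\leq2$. The number $D$ depends continuously on
$\delta$ and tends to infinity as $\delta\to0$. Hence, for small
$\Phi$, we can choose $\delta\leq\delta_0$ with
\[
\Phi D=\sigma,
\]
and then $\delta\to0$ as $\Phi\to0$. As a function of $s$, the
coefficient $\phi=\Phi\chi(t/\delta)$ of the normal connection
satisfies \eqref{phi}.

\medskip
\noindent\emph{Step 2: The curvature along $\Sigma$.}
Define a smooth function $f\geq0$ on $\Sigma$, supported in the annuli
$A_p$, by
\[
f\,dA=\phi'(s)\,ds\,d\vartheta .
\]
Then $f\leq C\Phi\delta^{-2}$. Let $\kappa>0$ be the Gaussian curvature
of $\Sigma$. By part (ii) of Proposition~\ref{metric}, the function
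$\kappa_1=\kappa-\e fR^0_{1212}$ is positive on $\Sigma$ if $\Phi$ is
small.

On $\Sigma\cap B_p(r)$, let $e_3,\dots,e_n$ be an orthonormal normal
frame that is constant in the trivialization
$\{\partial/\partial y^a\}$, with $e_3,e_4$ the fixed basis of
$P_{l(p)}$. The normal curvature there is
$d\phi\wedge d\vartheta\,J_{l(p)}$. By the Gauss, Codazzi and Ricci
equations, we can order the unit polar coordinate fields $e_1,e_2$ on
$A_p$ so that
\[
\cR e_{12}=\kappa e_{12}+fe_{34}.
\]
Outside the annuli, $\cR e_{12}=\kappa e_{12}$.

For $0<\e'<\min\kappa_1$, define
\begin{equation}\label{tilde}
\tilde\cR=\e f\,\cR^0
+\cP_\mu\big(\kappa_1-\e',\,(1-\e R^0_{1234})f\big)+\e'\cI .
\end{equation}
Where $f=0$, this reads $\tilde\cR=(\kappa-\e')[e_{12}]+\e'\cI$, which
is positive and independent of the frame. Thus $\tilde\cR$ is a smooth
field of even operators along $\Sigma$. The first two terms of
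\eqref{tilde} lie in $\overline{\cC}$ and the third lies in $\cC$, so
$\tilde\cR\in\cC$. By Lemmas~\ref{normal} and~\ref{model},
$\tilde\cR e_{12}=\cR e_{12}$, and
\[
(\tilde R_{1a1b}+\tilde R_{2a2b})_{a,b}
=f\diag(\lambda_3,\lambda_4,\lambda_0,\dots,\lambda_0)+2\e'\,\mathrm{Id}.
\]

Apply Lemma~\ref{flex}, with $K$ the complement of the open balls of
radius $3\delta$ about $Z$, and with $\Phi$ so small that
$3\delta<\eta$. We obtain a metric $\tilde g$ with the required
curvature and with $|\tilde g-g_0|_{g_0}<\eta$. It has the same first
jet as $g$ along $\Sigma$. Therefore $\Sigma$ is totally geodesic, with
the same induced metric and the same normal connection as before. By
\eqref{Q}, its index form is
\[
Q(W,W)=Q_0(W)-2\e'\int_\Sigma|W|^2\,dA,
\]
where
\[
Q_0(W)=\int_\Sigma|\nabla^\perp W|^2\,dA
-\sum_{p\in Z}\int_{A_p}f\sum_{a=3}^n\lambda_aw_a^2\,dA .
\]
Here $w_a=\<W,e_a\>$, and $\lambda_a=\lambda_0$ for $a\geq5$.

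The form $Q_0$ does not depend on $\e'$. We claim that it is positive
definite on a subspace of codimension $d$ in the space of smooth normal
fields. Granting this, the $(d+1)$-st eigenvalue of the elliptic
operator associated with $Q_0$ is positive. Choosing $2\e'$ smaller
than this eigenvalue then proves the proposition.

\medskip
\noindent\emph{Step 3: The estimate on the discs.}
By conformal invariance of the Dirichlet integral, the contribution of
$\Sigma\cap B_p(r)$ to $Q_0(W)$ is
\[
\int_{-\infty}^0\int_0^{2\pi}
\Big(|\partial_sW|^2+|\partial_\vartheta W+\phi J_{l(p)}W|^2
-\phi'\sum_a\lambda_aw_a^2\Big)\,d\vartheta\,ds .
\]
Since $0\leq\phi\leq1/2$, we have $|k\pm\phi|\geq\phi$ for every
integer $k$. Expanding $w_3+\mathsf iw_4$ in a Fourier series gives
\[
\int_0^{2\pi}|\partial_\vartheta W+\phi J_{l(p)}W|^2\,d\vartheta
\geq\phi^2\int_0^{2\pi}(w_3^2+w_4^2)\,d\vartheta .
\]
For each fixed $\vartheta$, we now apply part (i) of Lemma~\ref{ode} to
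$w_3$ and $w_4$, and part (ii) to the other components. The hypotheses
hold by \eqref{cond}. Summing over the discs, we obtain, for small
$\Phi$,
\begin{equation}\label{split}
Q_0(W)\geq Q_1(W)
+\sum_{p\in Z}\sum_{a=3}^n\int_{-\infty}^0\int_0^{2\pi}
(\partial_sw_a-q_aw_a)^2\,d\vartheta\,ds,
\end{equation}
where the $q_a$ are continuous functions of $s$ and
\[
Q_1(W)=\int_{\Sigma_0}|\nabla^\perp W|^2\,dA
+\Phi\sum_{p\in Z}\int_{\Sigma\cap\partial B_p(r)}
\<S_{l(p)}W,W\>\,d\vartheta .
\]

\medskip
\noindent\emph{Step 4: The estimate on $\Sigma_0$.}
Regard $W$ as a function with values in $\R^{n-2}$. Let $W_0$ be its
mean value over $\Sigma_0$, and let $\|dW\|$ be the $L^2$-norm of its
ordinary differential on $\Sigma_0$. Let $E\subset\R^{n-2}$ be the sum
of the positive eigenspaces of $S$, and choose $c'>0$ with
$S\geq c'$ on $E$. The condition $W_0\in E$ defines a subspace of
codimension $d$, to which we restrict.

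The surface $\Sigma_0$ is compact and connected, and its metric does
not depend on $\Phi$. The normal connection on it differs from $d$ by
$O(\Phi)$. By the Poincar\'e inequality,
\[
\int_{\Sigma_0}|\nabla^\perp W|^2\,dA
\geq\tfrac12\|dW\|^2-C\Phi^2\big(|W_0|^2+\|dW\|^2\big).
\]
By the trace inequality, the $L^2$-norm of $W-W_0$ on
$\partial\Sigma_0$ is at most $C\|dW\|$. Each $S_l$ occurs for exactly
two points of $Z$, so
\[
\sum_{p\in Z}\int_{\Sigma\cap\partial B_p(r)}\<S_{l(p)}W,W\>\,d\vartheta
\geq4\pi c'|W_0|^2-C|W_0|\,\|dW\|-C\|dW\|^2 .
\]
Since $C\Phi|W_0|\,\|dW\|\leq\frac18\|dW\|^2+2C^2\Phi^2|W_0|^2$, we
conclude that
\[
Q_1(W)\geq\tfrac14\|dW\|^2+2\pi c'\Phi|W_0|^2
\]
for small $\Phi$.

Together with \eqref{split}, this shows that $Q_0\geq0$ on our
subspace. If $Q_0(W)=0$, then $W=0$ on $\Sigma_0$, and
$\partial_sw_a=q_aw_a$ on each disc with $w_a=0$ at $s=0$. Hence $W=0$
everywhere. This proves the claim of Step~2, and with it the
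proposition.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{real}}

\noindent\emph{Proof of Theorem \ref{real}:}
We put $\hat\lambda_0=\e(|v_0|+1)$ and distinguish two cases.

\medskip
\noindent\emph{Case I.} Suppose that $\cC\not\subset\PIC$. Apply
Lemma~\ref{normal} with $\mu=1$ and $v_3=v_4$. By \eqref{key}, we have
$\lambda_3=\lambda_4=1-\e/2$. For small $\e$, choose
\[
\hat\lambda_3=\hat\lambda_4=1-\e/3,\qquad\tanh\sigma=1-\e/6 .
\]
Then
\[
c_3=c_4=\frac{\e/6}{\e/2-\e^2/18}>\frac13,\qquad
\sigma\leq\frac12\log\frac{12}{\e}.
\]
In particular, $\hat\lambda_0\sigma\to0$ and $c_0\to0$ as $\e\to0$, and
\eqref{cond} holds for small $\e$.

Take $m=\lceil(n-2)/2\rceil$ coordinate planes $P_l$ that together span
$\R^{n-2}$. When $n$ is odd, two of them share an axis. The orthogonal
projections onto these planes add up to at least the identity, so
\[
S\geq\big(\tfrac13-m|c_0|\big)\,\mathrm{Id}>0
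\]
for small $\e$. Proposition~\ref{index} now applies with $d=0$ and
$2m\leq n-1$. It gives a metric satisfying (i) and (ii) for which
$\Sigma$ is totally geodesic and strictly stable.

\medskip
\noindent\emph{Case II.} Suppose that $\cC\subset\PIC$. Apply
Lemma~\ref{normal} with $\mu\in(0,1)$. As $\e\to0$, we have
$\lambda_3\to\mu$ and $\lambda_4\to1/\mu$. Thus, for small $\e$, we
have $0<\lambda_3<1<\lambda_4$, and \eqref{key} yields
\[
4\mu^2\lambda_3\lambda_4\leq(\lambda_3+\mu^2\lambda_4)^2
=(2\mu-\e)^2<4\mu^2 .
\]
Hence $\lambda_3<1/\lambda_4$, and we can choose $\hat\lambda_3$,
$\hat\lambda_4$ and $\sigma$ with
\[
\lambda_3<\hat\lambda_3<\tanh\sigma<1/\hat\lambda_4<1/\lambda_4 .
\]
Since $1/\lambda_4\to\mu<1$, the number $\sigma$ remains bounded as
$\e\to0$. Therefore \eqref{cond} holds for small $\e$, and $c_3>0$.

Take $m=1$. Then $S=S_1$ has the positive eigenvalue $c_3$, so
$d\leq n-3$. Proposition~\ref{index} gives a metric satisfying (i) and
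(ii) for which the Jacobi operator of $\Sigma$ has at most $n-3$
nonpositive eigenvalues. This metric is PIC, so by
Proposition~\ref{lower} there are at least $n-3$ negative eigenvalues.
Hence the index is $n-3$ and the nullity is zero.
\qed

\medskip
\noindent\emph{Proof of Theorem \ref{main}:}
Since $\PICo\subset\PIC$, the three conditions on $\cC$ are exhaustive
and mutually exclusive. The lower bounds in (i) and (ii) are given by
Proposition~\ref{lower}. By \eqref{adm}, the round sphere has curvature
in $\cC$, and its totally geodesic two-spheres have index $n-2$. This
proves (i). The upper bounds in (ii) and (iii) follow from
Theorem~\ref{real}.
\qed

\section{Examples of admissible cones}

To apply Theorem~\ref{main}, one has to compare a given cone with
$\PIC$ and $\PICo$. For the conditions considered in the introduction,
a single family of operators suffices. Note that a finite intersection
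of admissible cones is again admissible.

\begin{example}[\textbf{Operators with two-dimensional kernel}]\label{Rmu}
For $\mu\in(0,1]$, let
\[
\cR_\mu=\cP_\mu(1,1)+[e_{12}]+[e_{34}]
+\sum_{A<B,\ B\geq5}[e_{AB}] .
\]
This is a nonnegative algebraic curvature operator. Its kernel is
spanned by the real and imaginary parts of $Z_\mu$, namely
$e_{13}-\mu e_{24}$ and $\mu e_{14}+e_{23}$. Hence $\cR_\mu$ is
$k$-positive for every $k>2$, and $K_\mu=0$ on the standard frame.

Every $\omega$ in the kernel satisfies
\[
|\omega\wedge\omega|=\frac{2\mu}{1+\mu^2}\,|\omega|^2 .
\]
In particular, the kernel contains no nonzero decomposable bivector, so
$\cR_\mu$ has positive sectional curvature. For any orthonormal
four-frame, the real part $\omega$ of $Z_1$ satisfies
$|\omega\wedge\omega|=|\omega|^2$. It follows that $\cR_\mu\in\PIC$
when $\mu<1$. Thus
\[
\cR_1\notin\PIC,\qquad
\cR_\mu\in\PIC\setminus\PICo\quad\text{for }0<\mu<1 .
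\]
\end{example}

\noindent\emph{Proof of Corollary \ref{kpos}:}
The real and imaginary parts of $Z_\mu$ are orthogonal and have the
same length. By \eqref{Kmu}, a $2$-positive operator therefore lies in
$\PICo$, and Proposition~\ref{lower} gives the assertion for $k\leq2$.

Let $k>2$. The weighted sum of eigenvalues that defines $k$-positivity
is a concave function of the operator. Hence the $k$-positive operators
with positive sectional curvature form an admissible cone. It contains
$\cR_1\notin\PIC$, so Theorem~\ref{real} applies.
\qed

\medskip
\noindent\emph{Proof of Corollary \ref{secpic}:}
The operators in $\PIC$ with positive sectional curvature form an
admissible cone. It contains $\cR_{1/2}\notin\PICo$, and the assertion
follows from Theorem~\ref{real}.
\qed

\begin{example}[\textbf{Positive Bochner--Weitzenb\"ock operators}]
For $1\leq p\leq n/2$, an $(n-p)$-positive curvature operator has
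positive Bochner--Weitzenb\"ock operator on forms of degree $p$ and
$n-p$; see \cite{PW}. If $n\geq5$, this applies to every $3$-positive
operator and every such $p$. By Corollary~\ref{kpos}, positivity of
these operators in all degrees $1,\dots,n-1$, even together with
positive sectional curvature, does not exclude stable minimal
two-spheres.
\end{example}

\begin{example}[\textbf{Pointwise almost nonnegative curvature operator}]
For every $\e>0$, the cone
\[
\cC_\e=\{\cR:\cR+\e(\operatorname{tr}\cR)\,\cI>0\}
\]
is admissible and contains $\cR_1$. Hence $\ind(\cC_\e)=0$ for all
$\e>0$. On the other hand, the cone of positive curvature operators,
which corresponds to $\e=0$, has least index $n-2$.
\end{example}

\end{document}
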